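\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hhdelta}{\widehat{\widehat{\delta}}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cV}{\check{V}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
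\newcommand{\rtp}[2]{\mathbin{{}_{#1}{\otimes}_{#2}}}
\newcommand{\fib}[2]{\mathbin{{}_{#1}{\ast}_{#2}}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle#1|_{#2}}

\title{A short proof of the duality theorem\\ for $C^{*}$-pseudo-Kac systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Timmermann's duality theorem for fine coactions
  of concrete Hopf $C^{*}$-bimodules. It takes place in the multiplier
  algebra of the stabilization and uses no theory of crossed products.
\end{abstract}

\section{Introduction}

The duality theorem of Baaj and Skandalis \cite[Th\'eor\`eme 7.5]{BS}
recovers a coaction of a Kac system, up to stabilization, from its iterated
reduced crossed product. Timmermann \cite{T-kac} extended it to
$C^{*}$-pseudo-Kac systems, which include those of locally compact
groupoids; a revised account is \cite{T-coact}. He identifies the iterated
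crossed product of a fine coaction on $C$ with the algebra $D$ of compact
operators on a Hilbert $C$-module, and computes the bidual coaction. Both
accounts first develop a theory of weak $C^{*}$-pseudo-Kac systems and then
a theory of crossed products.

In this article, we prove the same theorem directly, working in $M(D)$.
The coaction induces a faithful representation $\Phi$ of $M(D)$. The first
crossed product lies in $M(D)$, and its dual coaction is the restriction
of $\Phi$. The second crossed product is then identified with $\Phi(D)$ by
an argument with a left ideal. So we need neither a separate construction
of the dual coaction nor the linear density of the generators of a crossed
product. Of the theory of Kac systems, one proposition remains, and all of
it is read off from a single identity on three legs.

The isomorphism itself is that of \cite{BS,T-kac,T-coact}. The relations
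in Section \ref{s:kac} and the slicing technique behind them are not new
either: they go back to \cite[\S\S3, 6]{BS}, and their relative versions
are spread over \cite[\S\S3, 5]{T-kac}. We derive them from the axioms.
Lemma \ref{l:ind} is an instance of Rieffel induction \cite{Rieffel}. What
we add is the shorter route through $M(D)$. Besides formal properties of
Hilbert modules and relative tensor products, the proof quotes only the
fact that the legs of a regular unitary are Hopf $C^{*}$-bimodules, which
is needed to state the theorem.

\paragraph{Organization}
Section \ref{s:basics} collects the definitions. Section \ref{s:kac}
contains the proposition on $C^{*}$-pseudo-Kac systems, and Section
\ref{s:duality} the duality theorem.

\paragraph{Preliminaries}
Square brackets denote closed linear spans. Multipliers of a nondegenerate
$C^{*}$-algebra of operators are regarded as operators on the same Hilbert
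space, and nondegenerate representations are tacitly extended to
multipliers. For Hilbert modules, see \cite{Lance}.

\section{$C^{*}$-pseudo-multiplicative unitaries and coactions}
\label{s:basics}

The definitions in this section are those of \cite{T-pmu,T-kac}. We fix a
$C^{*}$-base, that is, commuting nondegenerate $C^{*}$-algebras
$\fB,\fB^{\dag}$ on a Hilbert space $\fH$. Exchanging them gives the
\emph{opposite} base, and every definition applies to that base too.

\paragraph{Relative tensor products}
A \emph{factorization} of a Hilbert space $K$ is a closed subspace
$\gamma\subseteq\cL(\fH,K)$ with $[\gamma^{*}\gamma]=\fB$,
$[\gamma\fB]=\gamma$ and $[\gamma\fH]=K$. It determines a representation
$\rho_{\gamma}$ of $\fB^{\dag}$ by $\rho_{\gamma}(b)\xi=\xi b$ for
$\xi\in\gamma$. Two factorizations $\gamma,\kappa$ of $K$, each over either
base, are \emph{compatible} if $[\rho_{\gamma}(\cdot)\kappa]=\kappa$ and
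$[\rho_{\kappa}(\cdot)\gamma]=\gamma$. We write
$\cL(K_{\gamma},L_{\lambda})$ for the operators $X\colon K\to L$ with
$X\gamma\subseteq\lambda$ and $X^{*}\lambda\subseteq\gamma$. They
intertwine $\rho_{\gamma}$ and $\rho_{\lambda}$.

Let $\beta$ be a factorization of $H$ over the opposite base. The Hilbert
space $K\rtp{\gamma}{\beta}H$ is spanned by vectors
$\xi\otimes\zeta\otimes\eta$, where $\xi\in\gamma$, $\zeta\in\fH$,
$\eta\in\beta$, with inner product
$\langle\zeta|\xi^{*}\xi'\eta^{*}\eta'\zeta'\rangle$. The \emph{kets} are
the operators defined by
$\ket{\xi}{1}\eta\zeta=\xi\otimes\zeta\otimes\eta=\ket{\eta}{2}\xi\zeta$,
and the \emph{bras} are their adjoints; thus
$\bra{\eta}{2}\ket{\eta'}{2}=\rho_{\gamma}(\eta^{*}\eta')$. An operator $x$
on $K\rtp{\gamma}{\beta}H$ is determined by its \emph{entries}
$\bra{\eta}{2}x\ket{\eta'}{2}$ in the second leg, and also by those in the
first leg.

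If $X$ intertwines $\rho_{\gamma}$ and $\rho_{\lambda}$, then $X\otimes1$
is defined by $(X\otimes1)\ket{\eta}{2}=\ket{\eta}{2}X$; operators
$1\otimes z$ are defined symmetrically. For
$z\in\cL(H_{\beta},H_{\beta'})$, one has
$(1\otimes z)\ket{\eta}{2}=\ket{z\eta}{2}$. In particular,
$1\otimes\eta\eta'^{*}=\ket{\eta}{2}\bra{\eta'}{2}$. A factorization
$\kappa$ of $H$ compatible with $\beta$, or of $K$ compatible with
$\gamma$, induces a factorization $\gamma\rt\kappa=[\ket{\gamma}{1}\kappa]$
or $\kappa\lt\beta=[\ket{\beta}{2}\kappa]$ of the product, respectively.
The product is associative, functorial, and symmetric via a flip $\Sigma$
\cite[\S2.2]{T-pmu}.

\paragraph{Leg notation}
We name a product of copies of $H$ by the pairs of factorizations that join
its legs:
\[
  H(\alpha_{1}\beta_{2})=H\rtp{\alpha}{\beta}H,\qquad
  H(\hbeta_{1}\alpha_{3},\alpha_{2}\beta_{3})
  =H\rtp{\hbeta}{\alpha\rt\alpha}(H\rtp{\alpha}{\beta}H).
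\]
The factorization of the product induced by $\kappa$ on leg $i$ is denoted
by $\kappa_{i}$. The formal properties above give two rules. First, in a
threefold product, the kets of one outer leg commute with the kets and
bras of the other outer leg. Second, a unitary between twofold products
that maps $\kappa_{i}$ onto $\lambda_{j}$ can be applied when a third leg
is attached at $\kappa_{i}$. It reattaches that leg at $\lambda_{j}$ and
commutes with its kets and bras.

\paragraph{Concrete algebras and induction}
A \emph{concrete algebra} $(K,C,\gamma)$ is a $C^{*}$-algebra
$C\subseteq\cL(K)$ with a factorization $\gamma$ such that
$\rho_{\gamma}(\fB^{\dag})C\subseteq C$. A \emph{morphism} to
$(L,C',\lambda)$ is a $*$-homomorphism $\phi\colon C\to C'$ whose
\emph{intertwiners}, the operators $X\in\cL(K_{\gamma},L_{\lambda})$ with
$Xc=\phi(c)X$ for all $c\in C$, satisfy
$[\,X\gamma : X\text{ an intertwiner}\,]=\lambda$. For a concrete algebra
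$(H,B,\beta)$ over the opposite base, the \emph{fiber product}
$C\fib{\gamma}{\beta}B$ consists of all $x\in\cL(K\rtp{\gamma}{\beta}H)$
such that
\[
  x\ket{\beta}{2},\ x^{*}\ket{\beta}{2}\subseteq[\ket{\beta}{2}C],\qquad
  x\ket{\gamma}{1},\ x^{*}\ket{\gamma}{1}\subseteq[\ket{\gamma}{1}B].
\]

Let $C$ be nondegenerate. Then $E=[\ket{\beta}{2}C]$ is a Hilbert
$C$-module, and its compact operators form the $C^{*}$-algebra
\[
  \cK_{\beta}(C)=[\ket{\beta}{2}C\bra{\beta}{2}]
  \subseteq\cL(K\rtp{\gamma}{\beta}H).
\]
The multipliers of $\cK_{\beta}(C)$ are the operators $x$ with
$xE,x^{*}E\subseteq E$. Their entries in the second leg lie in $M(C)$.
They include the elements of $C\fib{\gamma}{\beta}B$ and the operators
$1\otimes z$ with $z\in\cL(H_{\beta},H_{\beta})$.

\begin{lemma}\label{l:ind}
  For a morphism $\phi$ from $(K,C,\gamma)$ to $(L,C',\lambda)$, there is a
  unique representation $\phi\ast\Id$ of $M(\cK_{\beta}(C))$ on
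  $L\rtp{\lambda}{\beta}H$ that applies $\phi$ to each entry in the second
  leg. It is injective if $\phi$ is. For $\xi,\eta\in\beta$, $c\in C$ and
  $z\in\cL(H_{\beta},H_{\beta})$, it maps $\ket{\xi}{2}c\bra{\eta}{2}$ to
  $\ket{\xi}{2}\phi(c)\bra{\eta}{2}$ and $1\otimes z$ to $1\otimes z$.
\end{lemma}
\begin{proof}
  The ranges of the intertwiners span $L$ densely, so $\phi$ is
  nondegenerate and $\phi\circ\rho_{\gamma}=\rho_{\lambda}$. Hence
  $\ket{\eta}{2}c\otimes\zeta\mapsto\ket{\eta}{2}\phi(c)\zeta$ is a unitary
  $E\otimes_{\phi}L\to L\rtp{\lambda}{\beta}H$. Let $(\phi\ast\Id)(x)$
  correspond to $x\otimes_{\phi}1$. Then
  $\bra{\xi}{2}(\phi\ast\Id)(x)\ket{\eta}{2}\phi(c)
  =\phi(\bra{\xi}{2}x\ket{\eta}{2}c)$, as required. The other assertions
  follow by comparing entries.
\end{proof}

The restriction of $\phi\ast\Id$ to $\cK_{\beta}(C)$ is the map
$\Ind_{\beta}(\phi)$ of \cite{T-kac}. On fiber products, $\phi\ast\Id$ is
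defined there by $(\phi\ast\Id)(x)(X\otimes1)=(X\otimes1)x$ for
intertwiners $X$. Taking entries shows that this agrees with our
definition. Symmetrically, $\Id\ast\psi$ applies a morphism $\psi$ to each
entry in the first leg.

\paragraph{Unitaries and coactions}
Let $\alpha$ be a factorization of $H$ over the base, let $\beta,\hbeta$ be
factorizations over the opposite base, and let the three be pairwise
compatible. A unitary
$V\colon H(\hbeta_{1}\alpha_{2})\to H(\alpha_{1}\beta_{2})$ is
\emph{$C^{*}$-pseudo-multiplicative} if
\begin{equation}\label{e:ports}
  V\alpha_{1}=\alpha_{2},\qquad V\beta_{2}=\hbeta_{1},\qquad
  V\beta_{1}=\beta_{1},\qquad V\hbeta_{2}=\hbeta_{2},
\end{equation}
and the pentagon equation $V_{12}V_{13}V_{23}=V_{23}V_{12}$ holds on
$H(\hbeta_{1}\alpha_{2},\hbeta_{2}\alpha_{3})$. It is \emph{regular} if
$[\bra{\alpha}{1}V\ket{\alpha}{2}]=[\alpha\alpha^{*}]$. Its \emph{legs} are
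\begin{align*}
  A=A(V)&=[\bra{\alpha}{1}V\ket{\hbeta}{1}], &
  \Delta(a)=\Delta_{V}(a)&=V(a\otimes1)V^{*},\\
  \hA=\hA(V)&=[\bra{\beta}{2}V\ket{\alpha}{2}], &
  \hDelta(\ha)=\hDelta_{V}(\ha)&=V^{*}(1\otimes\ha)V.
\end{align*}
For regular $V$, the legs are concrete Hopf $C^{*}$-bimodules
\cite[Theorem 4.14]{T-pmu}; see also \cite{T-jimj}. For $A$, this means
that $(H,A,\alpha)$ and $(H,A,\beta)$ are nondegenerate concrete algebras,
and that $\Delta\colon A\to A\fib{\alpha}{\beta}A$ is coassociative and a
morphism both from $\alpha$ to $\alpha\rt\alpha$ and from $\beta$ to
$\beta\lt\beta$. For $\hA$, replace $(\alpha,\beta)$ by $(\hbeta,\alpha)$.

A \emph{coaction} of $(A,\Delta)$ on a nondegenerate concrete algebra
$(K,C,\gamma)$ is a morphism $\delta$ to
$(K\rtp{\gamma}{\beta}H,\,C\fib{\gamma}{\beta}M(A),\,\gamma\rt\alpha)$ with
$(\delta\ast\Id)\circ\delta=(\Id\ast\Delta)\circ\delta$. It is \emph{fine}
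if it is injective and $[\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}C]$. The
same replacement defines coactions of $(\hA,\hDelta)$.

\section{$C^{*}$-pseudo-Kac systems}\label{s:kac}

Let $V$ be as above, and let $U$ be a self-adjoint unitary on $H$ with
$U\beta=\hbeta$. Put $\halpha=U\alpha$, and write $z^{\circ}=UzU$ for
$z\in\cL(H)$. On each twofold product, put $R=\Sigma U_{2}=U_{1}\Sigma$.
Then
\begin{equation}\label{e:R}
  R^{2}=U_{1}U_{2},\qquad R^{4}=1,\qquad
  R\ket{\xi}{2}=\ket{U\xi}{1},\qquad R\ket{\xi}{1}=\ket{\xi}{2}U.
\end{equation}

\begin{definition}[{\cite{T-kac}}]
  The tuple $(\alpha,\halpha,\beta,\hbeta,U,V)$ is a
  \emph{$C^{*}$-pseudo-Kac system} if its four factorizations are pairwise
  compatible, if $(RV)^{3}=1$, and if $V$ and
  \[
    \cV=RVR^{-1}\colon H(\halpha_{1}\hbeta_{2})\to H(\hbeta_{1}\alpha_{2}),
    \qquad
    \hV=R^{-1}VR\colon H(\alpha_{1}\beta_{2})\to H(\beta_{1}\halpha_{2})
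  \]
  are regular $C^{*}$-pseudo-multiplicative unitaries.
\end{definition}

Fix such a system. By \eqref{e:ports} for $\hV$, the unitary $V$ also fixes
$\halpha_{1}$ and $\halpha_{2}$. Since $V$ fixes $\beta_{1}$, we have
$[\hA\beta]=[\bra{\beta}{2}V\ket{\alpha}{2}\beta]
=[\bra{\beta}{2}\ket{\beta}{2}\beta]=\beta$. In the same way,
$[\hA\halpha]=\halpha=[A\halpha]$ and $[A\hbeta]=\hbeta$. These relations
ensure that the operators $X\otimes1$ and $1\otimes z$ below are defined.

The \emph{predual} $(\hbeta,\beta,\alpha,\halpha,U,\cV)$ is again a
$C^{*}$-pseudo-Kac system, because $R^{-1}\cV R=V$, $R\cV R^{-1}$ is the
conjugate of $V$ by $U_{1}U_{2}$, and $(R\cV)^{3}=R(RV)^{3}R^{-1}=1$.
By \eqref{e:R},
\begin{equation}\label{e:legs}
  A(\cV)=\hA,\qquad
  \hA(\cV)=[\bra{\alpha}{2}\cV\ket{\hbeta}{2}]=A^{\circ}.
\end{equation}
Finally, $\hV V\cV=R^{-2}(RV)^{3}R^{-1}=R^{-3}$, that is,
\begin{equation}\label{e:kac}
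  \hV V\cV=R.
\end{equation}

\begin{proposition}\label{p:kac}
  \begin{enumerate}
  \item Put $W=\Sigma\hV$. For $a\in A$ and $\ha\in\hA$, conjugation by
    $V^{*}$ and $W$ acts on operators on $H(\alpha_{1}\beta_{2})$ as follows:
    \[
      \renewcommand{\arraystretch}{1.3}
      \begin{array}{c|ccc}
        y & \Delta(a) & 1\otimes\ha & 1\otimes a^{\circ}\\ \hline
        V^{*}yV & a\otimes1 & \hDelta(\ha) & 1\otimes a^{\circ}\\
        WyW^{*} & a\otimes1 & \ha\otimes1 & U_{1}\Delta(a)U_{1}
      \end{array}
    \]
  \item $[\hA A^{\circ}]=[\beta\beta^{*}]$.
  \end{enumerate}
\end{proposition}

Both parts come from one identity.

\begin{lemma}\label{l:pent}
  As operators
  $H(\hbeta_{1}\alpha_{3},\alpha_{2}\beta_{3})\to
  H(\alpha_{1}\beta_{2},\alpha_{2}\beta_{3})$,
  \[
    V_{23}V_{12}V_{23}^{*}=V_{12}V_{13}=\hV_{23}^{*}V_{13}\hV_{23}.
  \]
\end{lemma}
\begin{proof}
  The first equality is the pentagon equation for $V$. The one for $\hV$,
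  with the legs numbered $2,3,1$, reads
  $\hV_{23}\hV_{21}\hV_{31}=\hV_{31}\hV_{23}$ on
  $H(\alpha_{2}\beta_{3},\alpha_{3}\beta_{1})$. Substitute
  $\hV_{j1}=U_{1}V_{1j}U_{1}$ and cancel $U_{1}$, which commutes with
  $\hV_{23}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kac}]
  i) The entries $V^{*}\Delta(a)V$ and $V^{*}(1\otimes\ha)V$ of the table
  hold by definition. So does $W(1\otimes a^{\circ})W^{*}$, because
  $W=U_{1}VU_{1}\Sigma$.

  Let $a=\bra{\xi}{1}V\ket{\eta}{1}$, where $\xi\in\alpha$ and
  $\eta\in\hbeta$. Applying $\bra{\xi}{1}\,\cdot\,\ket{\eta}{1}$ to the
  outer terms in Lemma \ref{l:pent} gives
  \begin{equation}\label{e:two}
    V(a\otimes1)V^{*}=\hV^{*}(1\otimes a)\hV.
  \end{equation}
  This extends to all $a\in A$ and says that $W\Delta(a)W^{*}=a\otimes1$.
  It also says that $\hV V=R\cV^{*}$ carries $a\otimes1$ to $1\otimes a$.
  So does $R$, and therefore $\cV$ commutes with $a\otimes1$. Conjugating
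  by $R^{-1}$, we see that $V$ commutes with $1\otimes a^{\circ}$.

  For the predual, the last statement says that $\cV$ commutes with
  $1\otimes\ha^{\circ}$. Hence $\hV=R^{2}\cV R^{2}$ commutes with
  $1\otimes\ha$, which is the remaining entry.

  ii) Apply $\bra{\beta}{2}\bra{\beta}{3}\,\cdot\,\ket{\alpha}{2}$ to the
  first equality in Lemma \ref{l:pent}. The product $V_{12}V_{13}$ passes
  through $H(\alpha_{1}\beta_{3},\hbeta_{1}\alpha_{2})$, where legs $2$ and
  $3$ are outer. Thus
  \[
    [\bra{\beta}{2}\bra{\beta}{3}V_{12}V_{13}\ket{\alpha}{2}]
    =[\bra{\beta}{2}V\bra{\beta}{3}\ket{\alpha}{2}V]
    =[\hA\bra{\beta}{2}V].
  \]
  On the other side,
  $[\bra{\beta}{2}\bra{\beta}{3}V_{23}]=[\bra{\beta}{2}\bra{\alpha}{3}]$
  because $V$ fixes $\beta_{1}$. So regularity of $V$ gives
  \[
    [\bra{\beta}{2}\bra{\beta}{3}V_{23}V_{12}V_{23}^{*}\ket{\alpha}{2}]
    =[\bra{\beta}{2}V\bra{\alpha}{3}V_{23}^{*}\ket{\alpha}{2}]
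    =[\bra{\beta}{2}V(1\otimes\alpha\alpha^{*})]
    =[\hA\bra{\alpha}{2}].
  \]
  Hence $[\hA\bra{\alpha}{2}]=[\hA\bra{\beta}{2}V]$. Multiply on the right
  by $\cV\ket{\hbeta}{2}$, and use \eqref{e:R}--\eqref{e:kac} and
  regularity of $\hV$:
  \[
    [\hA A^{\circ}]
    =[\hA\bra{\beta}{2}V\cV\ket{\hbeta}{2}]
    =[\hA\bra{\beta}{2}\hV^{*}\ket{\beta}{1}]
    =[\hA\beta\beta^{*}]=[\beta\beta^{*}].\qedhere
  \]
\end{proof}

\section{Reduced crossed products and duality}\label{s:duality}

\paragraph{Reduced crossed products}
We keep the $C^{*}$-pseudo-Kac system fixed. For a coaction
$(K,C,\gamma,\delta)$ of $(A,\Delta)$, the crossed product
$C\rtimes_{r}\hA$ is the $C^{*}$-algebra on $K\rtp{\gamma}{\beta}H$
generated by $\delta(C)(1\otimes\hA)$. It carries the factorization
$\gamma\rt\hbeta$ and the \emph{dual coaction}
\begin{equation}\label{e:dual1}
  \hdelta\big(\delta(c)(1\otimes\ha)\big)
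  =(\delta(c)\otimes1)(1\otimes\hDelta(\ha)).
\end{equation}
For a coaction of $(\hA,\hDelta)$, the crossed product $C\rtimes_{r}A$ is
generated by $\delta(C)(1\otimes A^{\circ})$ on $K\rtp{\gamma}{\alpha}H$.
It carries the factorization $\gamma\rt\halpha$ and the dual coaction
\begin{equation}\label{e:dual2}
  \hdelta\big(\delta(c)(1\otimes a^{\circ})\big)
  =(\delta(c)\otimes1)(1\otimes U_{1}\Delta(a)U_{1}).
\end{equation}
The name is justified in \cite[\S4]{T-kac}, but we use nothing beyond these
defining formulas. The proof below even constructs the two
$*$-homomorphisms $\hdelta$ and $\hhdelta$ that occur in the theorem.

\paragraph{The duality theorem}
\begin{theorem}[Timmermann]
  \begin{enumerate}
  \item Let $(K,C,\gamma,\delta)$ be a fine coaction of $(A,\Delta)$, and
    equip $D=[\ket{\beta}{2}C\bra{\beta}{2}]$ with the factorization
    $\gamma\rt\halpha$. Then
    $\Phi=\Ad_{1\otimes V^{*}}\circ\Ind_{\beta}(\delta)$ is a natural
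    $*$-isomorphism $D\to C\rtimes_{r}\hA\rtimes_{r}A$. It identifies the
    bidual coaction with
    $\Psi=\Ad_{1\otimes\Sigma\hV}\circ\Ind_{\beta}(\delta)$, in the sense
    that
    \[
      \hhdelta\circ\Phi=(\Phi\ast\Id)\circ\Psi.
    \]
  \item Let $(K,C,\gamma,\delta)$ be a fine coaction of $(\hA,\hDelta)$,
    and equip $D=[\ket{\alpha}{2}C\bra{\alpha}{2}]$ with $\gamma\rt\beta$.
    Then $\Ad_{1\otimes U_{2}\cV^{*}}\circ\Ind_{\alpha}(\delta)$ is a
    natural $*$-isomorphism $D\to C\rtimes_{r}A\rtimes_{r}\hA$ that
    identifies the bidual coaction, in the same sense, with
    $\Ad_{1\otimes\Sigma V}\circ\Ind_{\alpha}(\delta)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  i) Both $V^{*}$ and $W=\Sigma\hV$ fix $\beta_{1}$, so $1\otimes V^{*}$
  and $1\otimes W$ are defined. By Lemma \ref{l:ind}, $\Phi$ and $\Psi$
  extend to the faithful representations
  $\Ad_{1\otimes V^{*}}\circ(\delta\ast\Id)$ and
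  $\Ad_{1\otimes W}\circ(\delta\ast\Id)$ of $M(D)$. This algebra contains
  $\delta(C)$, $1\otimes\hA$ and $S=1\otimes A^{\circ}$, and
  \begin{equation}\label{e:table}
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccc}
      x & \delta(c) & 1\otimes\ha & 1\otimes a^{\circ}\\ \hline
      \Phi(x) & \delta(c)\otimes1 & 1\otimes\hDelta(\ha)
        & 1\otimes1\otimes a^{\circ}\\
      \Psi(x) & \delta(c)\otimes1 & 1\otimes\ha\otimes1
        & 1\otimes U_{1}\Delta(a)U_{1}
    \end{array}
  \end{equation}
  The last two columns follow from Lemma \ref{l:ind} and Proposition
  \ref{p:kac} i). For the first, let $m\in M(A)$ be an entry of $\delta(c)$
  in the first leg. The corresponding entry of
  $(\delta\ast\Id)(\delta(c))=(\Id\ast\Delta)(\delta(c))$ is $\Delta(m)$.
  Both $V^{*}$ and $W$ conjugate it to $m\otimes1$, which is the
  corresponding entry of $\delta(c)\otimes1$.

  \emph{The isomorphism.} Put $N=C\rtimes_{r}\hA\subseteq M(D)$. By
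  \eqref{e:dual1} and \eqref{e:table}, $\hdelta$ is the restriction of
  $\Phi$ to $N$. So $C\rtimes_{r}\hA\rtimes_{r}A$ is generated by
  $\Phi(NS)$, and it suffices to show that $[NS]=D$. Fineness and
  Proposition \ref{p:kac} ii) give
  \[
    D=[\delta(C)\ket{\beta}{2}\bra{\beta}{2}]
     =[\delta(C)(1\otimes\hA)S]\subseteq[NS].
  \]
  They also show that the closed left ideal
  $J=\{x\in M(D): xS\subseteq D\}$ contains the generators
  $\delta(C)(1\otimes\hA)$ of $N$. Now $\delta(C)$ commutes with $S$,
  because their images under $\Phi$ commute. Hence
  \[
    [(1\otimes\hA)\delta(C)S]=[(1\otimes\beta\beta^{*})\delta(C)]=D^{*}=D,
  \]
  and $J$ contains the adjoints of the generators as well. Therefore
  $N\subseteq J$ and $[NS]=D$.

  \emph{The bidual coaction.} As $X$ runs through the intertwiners of
  $\delta$, the operators $(1\otimes V^{*})(X\otimes1)$ are intertwiners
  for $\Phi$. Since $V$ fixes $\halpha_{2}$, they carry $\gamma\rt\halpha$
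  onto a total subset of $\gamma\rt\hbeta\rt\halpha$. So $\Phi$ is a
  morphism, and Lemma \ref{l:ind} provides the injective map $\Phi\ast\Id$
  on $M(\cK_{\beta}(D))$.

  By \eqref{e:table}, $\Psi(n)=n\otimes1$ for all $n\in N$. For
  $x=n(1\otimes a^{\circ})$, we thus have
  \[
    \Psi(x)=(n\otimes1)(1\otimes U_{1}\Delta(a)U_{1}).
  \]
  Since $\Delta(a)\ket{\beta}{2}\subseteq[\ket{\beta}{2}A]$, it follows
  that $\Psi(x)\ket{\beta}{3}\subseteq[\ket{\beta}{3}D]$. Such $x$ span $D$
  densely, so $\Psi(D)\subseteq M(\cK_{\beta}(D))$. Let $\xi,\eta\in\beta$
  and put $a_{0}=\bra{\xi}{2}\Delta(a)\ket{\eta}{2}\in A$. The
  $(\xi,\eta)$-entry of $\Psi(x)$ in the last leg is
  $n(1\otimes a_{0}^{\circ})$, and $\Phi$ maps it to
  $\hdelta(n)(1\otimes1\otimes a_{0}^{\circ})$. Consequently,
  \[
    (\Phi\ast\Id)(\Psi(x))
    =(\hdelta(n)\otimes1)(1\otimes1\otimes U_{1}\Delta(a)U_{1}).
  \]
  By \eqref{e:dual2}, this is the value of $\hhdelta$ at
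  $\Phi(x)=\hdelta(n)(1\otimes1\otimes a^{\circ})$.

  \emph{Naturality.} Let $\phi\colon C\to M(C')$ be a morphism that is
  covariant for fine coactions $\delta,\delta'$, that is,
  $(\phi\ast\Id)\circ\delta=\delta'\circ\phi$. By Lemma \ref{l:ind},
  $\Ind_{\beta}(\phi)$ replaces $\delta(c)$ by $\delta'(\phi(c))$ in each
  element $\delta(c)(1\otimes\ha a^{\circ})$. By definition,
  $\phi\rtimes_{r}\Id\rtimes_{r}\Id$ makes the same replacement in
  $(\delta(c)\otimes1)(1\otimes\hDelta(\ha))(1\otimes1\otimes a^{\circ})$.
  So the two maps correspond under \eqref{e:table}, whose first column
  extends to multipliers by nondegeneracy.

  \smallskip
  ii) Equation \eqref{e:two}, for the predual and for the given system,
  respectively, shows that
  \[
    \Delta_{\cV}=\hDelta,\qquad
    \hDelta_{\cV}(a^{\circ})=U_{1}U_{2}\Delta(a)U_{1}U_{2}.
  \]
  In view of \eqref{e:legs}, part i) therefore applies to $\delta$ and the
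  predual, where $V$ plays the role of $\hV$. The first crossed product
  formed with the predual is $C\rtimes_{r}A$. Conjugation by $U$ on the
  third leg turns its dual coaction into \eqref{e:dual2}. It also turns
  the factors $1\otimes1\otimes\ha^{\circ}$ of the second crossed product
  into $1\otimes1\otimes\ha$, and their bidual images
  $1\otimes1\otimes U_{1}\hDelta(\ha)U_{1}$ into
  $1\otimes1\otimes\hDelta(\ha)$. It thus maps the iterated crossed product
  formed with the predual equivariantly onto
  $C\rtimes_{r}A\rtimes_{r}\hA$, and ii) follows.
\end{proof}

\end{document}
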